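\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Tail Asymptotics for the Maximal Displacement of Subcritical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the largest site ever occupied by a subcritical branching random walk on $\Z$. Neuman and Zheng proved that, for an explicit $\rho>1$, the sequence $\rho^nP(M\geq n)$ stays bounded away from zero and infinity, and that it converges under an additional condition on the jumps. They also found a cutoff for the maximum over the first $n$ generations. We give a short self-contained proof of these results. We take the logarithm of the convolution equation for $P(M\geq n)$ and sum over $n$. The sum telescopes, and the resulting identity yields both the lower bound and the convergence. No renewal theorem, Feynman--Kac formula, spine decomposition or stopping time argument is needed. The proof works under an $L\log L$ condition on the offspring distribution, gives convergence for all aperiodic jump distributions with enough exponential moments, and locates the cutoff exactly.
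\end{abstract}

\section{Introduction and Main results}

A branching random walk with mean offspring number $m\leq1$ typically dies out, and one may ask how far it travels before it does. For branching Brownian motion this question was answered by Fleischman and Sawyer \cite{FS}. For critical branching random walk, Lalley and Shao \cite{LS} showed that the tail of the maximal displacement $M$ is of order $x^{-2}$.

In the subcritical case $m<1$ the tail is exponential. This was proved by Neuman and Zheng \cite{NZ}. Their argument combines Fekete's lemma, a discrete Feynman--Kac formula, a bound on the Green's function of a half line, and a pair of recursive inequalities driven by the ladder heights of the random walk.

Several other proofs are now available. The closest work to ours is by Hou and Zhang \cite{HZ}, who obtained the exact asymptotics under optimal moment conditions, also for real-valued jumps, and settled a conjecture of \cite{NZ} on the location of the cutoff. They use renewal theorems for a tilted random walk to show that a limit exists, and a Feynman--Kac formula to show that it is positive. Fu and Hong used a spine decomposition and optional lines (see the account in the introduction of \cite{FH}). For general maximum recursions on trees, Jelenkovi\'c and Olvera-Cravioto \cite{JO} applied an implicit renewal theorem, with a separate construction for the positivity of the constant, and Basrak et al.\ \cite{BCOP} combined a change of measure with a Markov renewal theorem.

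The purpose of this paper is to prove the two theorems of \cite{NZ} directly from the equation obtained by conditioning on the first generation. Existence and positivity of the limit come from a single identity, \eqref{key} below, and no result from the literature is used in the proofs. The statements, including their improvements over \cite{NZ}, are known from \cite{HZ}; our contribution is the proof.

\medskip
\textbf{The model:} Generation $0$ consists of one particle at the origin. Each particle makes a jump with law $F_{RW}=\{a_y\}_{y\in\Z}$, and is then replaced, at its new site, by a random number of children with law $F_B=\{p_k\}_{k\geq0}$. All jumps and offspring numbers are independent, and $m=\sum_kkp_k\in(0,1)$. Let $M_n$ be the largest site at which a particle of one of the generations $0,\dots,n$ is born, and let $M=\sup_nM_n$. For $x\in\Z$ put
\[
u_n(x)=P(M_n\geq x)\quad\mbox{and}\quad u(x)=P(M\geq x).
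\]

\paragraph{Notation.}
Let $W$ be a random walk from $0$ with step law $F_{RW}$. Write $\tau_n=\min\{k\geq0:W_k\geq n\}$ and $K(\theta)=E(\theta^{W_1})$. Our standing assumptions are that
\begin{equation}\label{A1}
\sum_{k\geq1}p_k\,k\log k<\infty,
\end{equation}
and that there exist $\theta_0>\rho>1$ with
\begin{equation}\label{A2}
mK(\rho)=1\quad\mbox{and}\quad K(\theta_0)<\infty.
\end{equation}
In \cite{NZ}, $F_B$ has a finite third moment, and $F_{RW}$ is a nondegenerate centered law with $K$ finite on $[1,\infty)$. These hypotheses imply \eqref{A1} and \eqref{A2}, and $\rho$ is the number called $\rho(m^{-1})$ there.

By \eqref{A2} we may define a random variable $Y$ by
\[
P(Y=y)=q_y:=m\rho^ya_y,\qquad y\in\Z.
\]
Since $E(e^{tY})=mK(\rho e^t)$ is finite for $t$ near $0$, all moments of $Y$ are finite. Let
\[
\mu=E(Y)=m\rho K'(\rho).
\]
Jensen's inequality gives $mK(\rho e^t)\geq e^{\mu t}$. Taking first $t=-\log\rho$ and then $t\geq0$, we find that
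\begin{equation}\label{mu}
\mu>0,\qquad\mbox{and}\qquad mK(\theta)\geq1\ \mbox{ for }\theta\geq\rho.
\end{equation}

We call $W$ \emph{aperiodic} if $\{y:a_y>0\}$ generates the group $\Z$. The ``nearly right-continuous'' walks of \cite{NZ} have $a_1>0$, so they are aperiodic. If $R=\sup\{y:a_y>0\}$ is finite, it is called the \emph{right range} of $W$.

The first theorem contains Theorem 1.2 of \cite{NZ}.

\begin{theorem}\label{thm1}
Assume \eqref{A1} and \eqref{A2}, and let $\ell(n)=\rho^nu(n)$.
\begin{itemize}
\item[\bf(a)] $0<\liminf_{n\to\infty}\ell(n)\leq\limsup_{n\to\infty}\ell(n)\leq1$.
\item[\bf(b)] If $W$ is aperiodic, then $\ell(n)$ converges to some $\kappa\in(0,1]$.
\item[\bf(c)] $\displaystyle\log\rho=-\lim_{n\to\infty}\frac{\log E(m^{\tau_n})}{n}$.
\end{itemize}
\end{theorem}

\begin{remark}
Aperiodicity is necessary in (b). If all jumps lie in $d\Z$ with $d\geq2$, then $\ell(dn)=\rho\,\ell(dn-1)$, so by (a) there is no limit.
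\end{remark}

The second theorem contains Theorem 1.6 of \cite{NZ}, with both of the thresholds $\underline\delta$ and $\overline\delta$ of that paper equal to $\mu$.

\begin{theorem}\label{thm2}
Assume \eqref{A1} and \eqref{A2}, and let $g(c,n)=\rho^{cn}P(M_n\geq cn)$.
\begin{itemize}
\item[\bf(a)] If $0<c<\mu$, then $0<\liminf_{n\to\infty}g(c,n)\leq\limsup_{n\to\infty}g(c,n)\leq1$.
\item[\bf(b)] If $0<c<\mu$ and $W$ is aperiodic, then, with $\kappa$ as in Theorem \ref{thm1},
\[
\lim_{n\to\infty}\rho^{\lceil cn\rceil}P(M_n\geq cn)=\kappa.
\]
\item[\bf(c)] If $c>\mu$, then $g(c,n)\to0$. If $W$ has a finite right range $R$ and $a_R<1$ (as is the case for centered jumps), then $\mu<R$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{NZ}, part (b) is written as $g(c,n)\to\kappa$, with $cn$ tacitly treated as an integer. The rounding cannot be dropped. Indeed, (b) says that $g(c,n)=\rho^{cn-\lceil cn\rceil}(\kappa+o(1))$, and $cn-\lceil cn\rceil$ has no limit unless $c$ is an integer.
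\end{remark}

\begin{remark}
Some ingredients of the proof are borrowed. The convolution equation is from \cite{LS}, and $Y$ is the usual Cram\'er tilt of the jump. The $L\log L$ estimate in Lemma \ref{lem-reg}(b) is classical for Galton--Watson processes \cite[Chapter I]{AN}. Tail sums like the weights $b_j$ below appear in the proof of the discrete renewal theorem by Erd\H{o}s, Feller and Pollard \cite{EFP}. Deducing convergence from the summability of a convexity gap is in the spirit of the relative entropy method; see, for example, \cite{MMP}. Chernoff bounds were already used to study $M_n$ in \cite{NZ}.
\end{remark}

\paragraph{Organization of the paper:}
Section \ref{sec-heur} explains the idea on an example. Section \ref{sec-conv} contains the convolution equation and the upper bounds that follow from it by induction. The telescoping identity is derived in Section \ref{sec-tel}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-pf1} and \ref{sec-pf2}.

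\section{Heuristics for Theorem \ref{thm1}}\label{sec-heur}

This section is motivation only. Suppose that every jump equals $+1$. Then $\rho=1/m$, and $u(n)$ is the probability that generation $n$ is nonempty. It satisfies $u(n)=Q(u(n-1))$, where $Q(s)=1-\sum_kp_k(1-s)^k$. For $L=-\log\ell$ this reads
\[
L(n)-L(n-1)=\eps(n-1),\qquad\mbox{where }\ \eps(n)=\log\frac{mu(n)}{Q(u(n))}.
\]
The errors $\eps(n)$ are summable, so $L(n)$ has a finite limit. This is the classical proof that the survival probability is asymptotic to a positive multiple of $m^n$.

When the jumps are random, the equation contains an average, and moving the logarithm inside it costs a Jensen gap $J_n\geq0$:
\[
L(n)-E\,L(n-Y)=E\,\eps(n-Y)-J_n.
\]
The left side still telescopes, and its sum over $1\leq n\leq N$ is $\mu L(N)+O(1)$. The gap has the right sign to keep $L$ bounded above, which is part (a). Since $L\geq0$, the gaps must also be summable. Hence $L$ becomes flat and the $O(1)$ term converges, which is part (b).

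\section{A Convolution Equation and Upper Bounds}\label{sec-conv}

Let $Q(s)=1-\sum_{k\geq0}p_k(1-s)^k$ for $s\in[0,1]$. This function is increasing and concave, with $Q(0)=0$, $Q'(0)=m$ and $Q(1)=1-p_0>0$. Therefore
\begin{equation}\label{Q}
(1-p_0)s\leq Q(s)\leq ms\quad\mbox{and}\quad Q(s)-Q(r)\leq m(s-r),\qquad0\leq r\leq s\leq1.
\end{equation}

For $x\leq0$ we have $u_n(x)=u(x)=1$. Let $x\geq1$, so that $u_0(x)=0$. Given that the first particle jumps to $y$ and has $k$ children, the event $\{M_{n+1}<x\}$ has probability $(1-u_n(x-y))^k$. Averaging over $y$ and $k$, and then letting $n\to\infty$, we obtain
\begin{equation}\label{conv}
u_{n+1}(x)=\sum_ya_yQ\big(u_n(x-y)\big),\qquad u(x)=\sum_ya_yQ\big(u(x-y)\big),\qquad x\geq1.
\end{equation}

The following lemma collects all the upper bounds that we need.

\begin{lemma}\label{lem-up}
Let $B_n(x)=\theta^{-x}(mK(\theta))^n$. For all $x\in\Z$ and $n\geq0$:
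\begin{itemize}
\item[\bf(a)] If $\rho\leq\theta\leq\theta_0$, then $u_n(x)\leq B_n(x)$. In particular, $u(x)\leq\rho^{-x}$.
\item[\bf(b)] If $1\leq\theta\leq\rho$, then $u(x)-u_n(x)\leq B_n(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_n$ stand for $u_n$ in (a) and for $u-u_n$ in (b). By \eqref{Q} and \eqref{conv}, for $x\geq1$,
\[
v_{n+1}(x)\leq m\sum_ya_yv_n(x-y),\qquad\mbox{while}\qquad B_{n+1}(x)=m\sum_ya_yB_n(x-y).
\]
By induction on $n$, it suffices to check that $v_n(x)\leq B_n(x)$ when $x\leq0$, and when $n=0$ and $x\geq1$.

(a) In the first case $v_n(x)=1\leq B_n(x)$ by \eqref{mu}, and in the second $v_0(x)=0$. Taking $\theta=\rho$ and letting $n\to\infty$ gives $u(x)\leq\rho^{-x}$.

(b) In the first case $v_n(x)=0$, and in the second $v_0(x)=u(x)\leq\rho^{-x}\leq\theta^{-x}$.
\end{proof}

\section{A Telescoping Identity}\label{sec-tel}

Since $K(\rho)>1$, there is a $z\geq1$ with $a_z>0$. By \eqref{Q}, \eqref{conv} and the monotonicity of $u$,
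\begin{equation}\label{ratio}
u(n-1)\geq u(n)\geq a_zQ\big(u(n-z)\big)\geq a_z(1-p_0)\,u(n-1),\qquad n\geq1.
\end{equation}
In particular $u$ is positive, and for all $n\in\Z$ we may define
\[
L(n)=-\log\big(\rho^nu(n)\big)\quad\mbox{and}\quad\eps(n)=\log\frac{mu(n)}{Q(u(n))}.
\]
We first record the elementary properties of these two sequences.

\begin{lemma}\label{lem-reg}
\begin{itemize}
\item[\bf(a)] $L\geq0$, and there is a $C<\infty$ such that $|L(n-j)-L(n)|\leq C|j|$ for all $n,j\in\Z$.
\item[\bf(b)] $\eps$ is nonnegative and bounded, $\eps(n)\to0$ as $n\to\infty$, and $\sum_{n\geq1}E\,\eps(n-Y)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is Lemma \ref{lem-up}(a). The second follows from \eqref{ratio} and the fact that $u=1$ on the nonpositive integers.

(b) By \eqref{Q}, $0\leq\eps\leq\log(m/(1-p_0))$. Also $\eps(n)\to0$, because $u(n)\to0$ and $Q'(0)=m$. For $0<s\leq1$,
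\[
m-\frac{Q(s)}{s}=\sum_{k\geq1}p_k\sum_{j=0}^{k-1}\big(1-(1-s)^j\big)\leq\sum_{k\geq1}kp_k\min(1,ks).
\]
Using $\log t\leq t-1$, $Q(s)/s\geq1-p_0$ and $u(n)\leq\rho^{-n}$, we deduce that
\[
\eps(n)\leq\frac1{1-p_0}\sum_{k\geq1}kp_k\min(1,k\rho^{-n}),\qquad n\in\Z.
\]
Splitting the sum over $n$ at $y+\log_\rho k$ shows that
\[
\sum_{n\geq1}\min(1,k\rho^{y-n})\leq|y|+\log_\rho k+\frac{\rho}{\rho-1}.
\]
The last claim now follows from \eqref{A1} and $E|Y|<\infty$.
\end{proof}

Next we introduce the weights
\[
b_j=P(Y>j)\ \mbox{ for }j\geq0,\qquad b_j=-P(Y\leq j)\ \mbox{ for }j<0.
\]
They satisfy
\begin{equation}\label{b}
b_j-b_{j-1}=\mathbf 1_{\{j=0\}}-q_j,\qquad\sum_jb_j=\mu,\qquad\sum_j|jb_j|\leq E(Y^2)<\infty.
\end{equation}
With $\varphi(t)=e^t-1-t\geq0$, define
\[
\Phi(n)=\sum_jb_jL(n-j),\qquad D_n(y)=L(n)-L(n-y)-\eps(n-y),\qquad J_n=E\,\varphi\big(D_n(Y)\big).
\]
By Lemma \ref{lem-reg} and \eqref{b}, the series for $\Phi(n)$ converges absolutely and $D_n(Y)$ is integrable. The next lemma is the heart of the proof.

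\begin{lemma}\label{lem-key}
For every $N\geq1$,
\begin{equation}\label{key}
\Phi(N)+\sum_{n=1}^NJ_n=\Phi(0)+\sum_{n=1}^NE\,\eps(n-Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $n\geq1$. By the definitions of $q_y$, $L$ and $\eps$,
\[
\frac{a_yQ(u(n-y))}{u(n)}=ma_y\,\frac{u(n-y)}{u(n)}\,e^{-\eps(n-y)}=q_y\,e^{D_n(y)}.
\]
Thus \eqref{conv} says precisely that $E\,e^{D_n(Y)}=1$, and so $J_n=-E\,D_n(Y)$. Together with the first identity in \eqref{b}, this gives
\[
\Phi(n)-\Phi(n-1)=\sum_j(b_j-b_{j-1})L(n-j)=L(n)-E\,L(n-Y)=E\,\eps(n-Y)-J_n.
\]
Sum over $n=1,\dots,N$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-pf1}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) By \eqref{b},
\begin{equation}\label{diff}
\Phi(N)-\mu L(N)=\sum_jb_j\big(L(N-j)-L(N)\big).
\end{equation}
By Lemma \ref{lem-reg}(a), the $j$th term is at most $C|jb_j|$ in absolute value, so \eqref{diff} is bounded in $N$. By Lemma \ref{lem-reg}(b), the right side of \eqref{key} has a finite limit. Hence
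\begin{equation}\label{bound}
\sup_{N\geq1}\Big(\mu L(N)+\sum_{n=1}^NJ_n\Big)<\infty.
\end{equation}
Both terms are nonnegative and $\mu>0$. Therefore $L$ is bounded on the positive integers, and (a) follows because $\ell=e^{-L}$.

\smallskip
(b) From \eqref{bound} we also get $\sum_nJ_n<\infty$. Thus $\Phi(N)$ has a finite limit by \eqref{key}, and it remains to show that \eqref{diff} tends to $0$.

If $a_y>0$, then $\varphi(D_n(y))\leq J_n/q_y\to0$. As $\varphi$ is bounded away from $0$ outside every neighborhood of $0$, this forces $D_n(y)\to0$. Since $\eps(n-y)\to0$, the integer $y$ belongs to
\[
G=\big\{j\in\Z:\ L(n-j)-L(n)\to0\mbox{ as }n\to\infty\big\}.
\]
The set $G$ is a subgroup of $\Z$, so $G=\Z$ by aperiodicity. By dominated convergence, \eqref{diff} tends to $0$. Hence $L(N)$ converges to a limit in $[0,\infty)$, and $\ell(N)$ converges to a limit in $(0,1]$.

\smallskip
(c) Consider the offspring distribution $p_1=m$, $p_0=1-m$, which has the same mean and hence the same $\rho$. The system is then a single particle that follows $W$ and, independently of $W$, reaches generation $k$ with probability $m^k$. For this system $u(n)=E(m^{\tau_n})$, so (c) follows from (a).
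\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-pf2}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $c>0$ with $c\neq\mu$, and let $x=\lceil cn\rceil$, so that $P(M_n\geq cn)=u_n(x)$. The function $\Lambda(t)=\log(mK(\rho e^t))$ has $\Lambda(0)=0$ and $\Lambda'(0)=\mu$. We can therefore choose a small $t$, with the same sign as $c-\mu$, such that $\Lambda(t)<ct$ and $\theta:=\rho e^t\in[1,\theta_0]$. For this $\theta$, the bound in Lemma \ref{lem-up} satisfies
\[
\rho^xB_n(x)=e^{n\Lambda(t)-tx}\leq e^{|t|}\,e^{n(\Lambda(t)-ct)}\to0.
\]

If $c<\mu$, then $\theta<\rho$, and Lemma \ref{lem-up}(b) gives $\rho^xu_n(x)=\ell(x)+o(1)$. Parts (a) and (b) follow from Theorem \ref{thm1}, since $g(c,n)=\rho^{cn-x}\cdot\rho^xu_n(x)$ and $\rho^{-1}\leq\rho^{cn-x}\leq1$.

If $c>\mu$, then $\theta>\rho$, and Lemma \ref{lem-up}(a) gives $g(c,n)\leq\rho^xB_n(x)\to0$. Finally, if $W$ has right range $R$ and $a_R<1$, then $Y\leq R$ and $P(Y<R)>0$, so $\mu<R$. This proves (c).
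\end{proof}

\end{document}
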